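\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fps}{\mathbb F_p^*}
\newcommand{\rsum}{\mathbin{\widehat{+}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that multiplicative subgroups are not restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Yip and Yoo that a proper multiplicative subgroup of $\Fps$ of order at least $7$ is not a restricted sumset $A\rsum A$. The proof uses one auxiliary polynomial and one change of variable. These produce a triangular system of equations which shows, without being solved, that the dilate $b^{-1}A$ is the same for every nonzero $b\in A$. Hence $A\setminus\{0\}$ is a multiplicative coset, and a two-term equation of the same system finishes the proof.
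\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $d\ge2$ is a divisor of $p-1$, and
\[
  S_d=\{x^d:x\in\Fps\}=\{x\in\Fp:x^M=1\},\qquad M=\frac{p-1}{d}.
\]
The restricted sumset of a set $A\subset\Fp$ is $A\rsum A=\{a+a':a,a'\in A,\ a\ne a'\}$.

S\'ark\"ozy~\cite{S12} conjectured that, for large $p$, the group $S_2$ is not a sumset $A+B$ with $|A|,|B|\ge2$. Hanson and Petridis~\cite{HP} applied Stepanov's method to this question and answered it for almost all primes. Building on their auxiliary polynomial, Kalmynin~\cite{Kalmynin} proved the conjecture, and Rudnev and Tyrrell~\cite{RT26} treated all proper subgroups.

The restricted equation $S_d=A\rsum A$ was first studied by Shkredov~\cite{Sh14}, who excluded it for $d=2$ and $p>13$. Yip~\cite{Y25} adapted the Hanson--Petridis polynomial to restricted sums and obtained partial results for every $d$. The problem over prime fields was then solved by Yip and Yoo~\cite{YY}.

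\begin{theorem}[Yip--Yoo]\label{thm:main}
If $d\ge2$ and $p\equiv1\pmod d$ is a prime with $p\ge7d+1$, then $A\rsum A\ne S_d$ for every $A\subset\Fp$.
\end{theorem}

The proof in~\cite{YY} starts from a Sidon-type theorem of Yip~\cite{Y25}. It distinguishes four cases, according to the parity of $|A|$ and whether $0\in A$, and computes Hasse derivatives of five auxiliary polynomials. Cochrane, Yip, and Yoo~\cite[Theorem~1.4]{CYY} later gave a proof within a framework that also covers sumsets and difference sets. They track the omitted diagonal terms through the local expansions, and lift the resulting coefficient relations to a first-order differential identity.

The purpose of this note is to give a simpler proof. It requires no reduction to Sidon sets, no derivatives, and no differential identity, and the diagonal term is never evaluated. Since $A\rsum A=S_d$ implies $\binom{|A|}2\ge M$, and $p\ge7d+1$ means $M\ge7$, Theorem~\ref{thm:main} is contained in the following statement.

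\begin{theorem}\label{thm:containment}
Suppose that $M\ge4$, and that $A\subset\Fp$ satisfies $A\rsum A\subset S_d$ and $\binom{|A|}2\ge M$. Then $M=6$, and $A$ is $\{0\}\cup H$ or $\{0\}\cup(-H)$, where $H\le\Fps$ has order $3$.
\end{theorem}

Here is the idea. A degree count shows that a suitable auxiliary polynomial is zero. We expand it at a nonzero point $b\in A$ in the coordinate $Y=(b-X)/(b+X)$. In this coordinate the diagonal summand, about which the hypothesis says nothing, is a single monomial. All the later coefficients therefore give equations for the set $b^{-1}A$ whose coefficients are independent of $b$. These equations are triangular, so they determine $b^{-1}A$. It follows that $A\setminus\{0\}$ is a coset, and we then test this coset in the second equation.

Several ingredients come from earlier work. The interpolation weights are those of Hanson and Petridis~\cite{HP}, and the use of a factor $(a-X)^m$ to compensate for the missing diagonal is due to Yip~\cite{Y25}. Polynomials of the same form as ours occur in~\cite[Sections~3 and~4]{YY}. The plan of first forcing a coset and then comparing coefficients is also taken from~\cite{YY}, and a parity parameter like our $\eps$ appears in~\cite{CYY}. Kalmynin~\cite{Kalmynin} introduced fractional linear substitutions into the study of ordinary sumsets, using $X\mapsto b+1/X$ and expressing the coefficients through complete symmetric functions; see also~\cite[Section~3]{RT26}. What we add is the choice of a coordinate that isolates the diagonal, and the uniqueness argument that this makes possible.

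\subsection*{Organization of the paper}
Section~\ref{sec:2} expands the auxiliary polynomial and shows that it vanishes. Section~\ref{sec:3} deduces the coset structure. Section~\ref{sec:4} completes the proof and lists the exceptional decompositions.

\section{Stepanov setup and a change of variable}\label{sec:2}

In this section and the next, $A\subset\Fp$ is a set of size $N\ge4$ such that
\begin{equation}\label{eq:standing}
  A\rsum A\subset S_d\qquad\text{and}\qquad\binom{N-1}2<M\le\binom N2.
\end{equation}
The general case will follow by passing to a subset. Write
\[
  N=2m+1-\eps\quad\text{with }\eps\in\{0,1\},\qquad L=M+m-1.
\]
Then $2\le m\le N-1\le\binom{N-1}2<M$, and so $L<2M<p$. In particular, $p$ is odd and $\binom Li\ne0$ in $\Fp$ for $0\le i\le L$.

For $a\in A$, let $c_a=\prod_{a'\in A\setminus\{a\}}(a-a')^{-1}$. If $g\in\Fp[X]$ has degree at most $N-1$, then Lagrange interpolation shows that $\sum_ac_ag(a)$ is the coefficient $[X^{N-1}]g$. Since $N-1=2m-\eps$, this gives
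\begin{equation}\label{eq:lagrange}
  \sum_{a\in A}c_ag(a)=\eps\,[X^{2m-1}]g\qquad\text{whenever }\deg g\le2m-1.
\end{equation}
Our auxiliary polynomial is
\[
  F(X)=-\eps+\sum_{a\in A}c_a(a+X)^L(a-X)^m.
\]

For $b\in A\setminus\{0\}$, none of the sums $a+b$ with $a\in A$ is zero. We may therefore define
\begin{equation}\label{eq:Q}
  Q_b(T)=(1-T)^\eps\prod_{a\in A}\Bigl(1-\frac{a-b}{a+b}\,T\Bigr),
  \qquad
  \frac1{Q_b(T)}=\sum_{r\ge0}h_r(b)T^r.
\end{equation}
Thus $h_0(b)=1$. We set $h_r(b)=0$ for $r<0$.

\begin{lemma}\label{lem:expansion}
For each $b\in A\setminus\{0\}$, there are $\lambda\in\Fp$ and $\mu\in\Fps$ such that
\begin{equation}\label{eq:expansion}
  (1+Y)^{L+m}F\Bigl(b\,\frac{1-Y}{1+Y}\Bigr)
  =\lambda Y^m+\mu\sum_{r\ge0}Y^{m+r}\sum_{j=0}^m\binom mj\binom L{m+r-j}h_{r-2j}(b).
\end{equation}
\end{lemma}

\begin{proof}
The elements $w_a=(a-b)/(a+b)$, for $a\in A$, are distinct and different from $1$. Give $w_a$ the weight $\gamma_{w_a}=c_a(a+b)^{2m-1}$. If $\eps=1$, adjoin the point $1$ with weight $\gamma_1=-1$. For either value of $\eps$, we obtain a set $W$ of $2m+1$ points with nonzero weights, and $Q_b(T)=\prod_{w\in W}(1-wT)$.

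For $X=b(1-Y)/(1+Y)$, we have
\[
  (1+Y)(a+X)=(a+b)(1+w_aY),\qquad(1+Y)(a-X)=(a+b)(w_a+Y).
\]
Hence the left-hand side of \eqref{eq:expansion} is
\[
  -\eps(1+Y)^{L+m}+\sum_{a\in A}(a+b)^M\gamma_{w_a}(1+w_aY)^L(w_a+Y)^m.
\]
If $a\ne b$, then $(a+b)^M=1$. If $a=b$, then $w_a=0$ and the summand is a multiple of $Y^m$. So, for some $\lambda\in\Fp$, this expression equals
\begin{equation}\label{eq:transformed}
  \lambda Y^m+\sum_{w\in W}\gamma_w(1+wY)^L(w+Y)^m.
\end{equation}

Next we find the moments of the weights. For $0\le t\le2m-1$, equation~\eqref{eq:lagrange} gives
\[
  \sum_{w\in W}\gamma_ww^t=-\eps+\sum_{a\in A}c_a(a+b)^{2m-1-t}(a-b)^t=0.
\]
Thus the power series
\[
  \sum_{t\ge0}T^t\sum_{w\in W}\gamma_ww^t=\sum_{w\in W}\frac{\gamma_w}{1-wT}
\]
is divisible by $T^{2m}$. Over the common denominator $Q_b(T)$, its numerator has degree at most $|W|-1=2m$. It therefore equals $\mu T^{2m}/Q_b(T)$ for some $\mu\in\Fp$. Moreover $\mu\ne0$, because there is a pole at $1/w$ for each nonzero $w\in W$. Consequently,
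\begin{equation}\label{eq:moments}
  \sum_{w\in W}\gamma_ww^t=\mu\,h_{t-2m}(b)\qquad\text{for all }t\ge0.
\end{equation}

Finally, for $r\ge-m$, the binomial theorem gives
\[
  [Y^{m+r}]\,(1+wY)^L(w+Y)^m=\sum_{j=0}^{\min(m,\,m+r)}\binom mj\binom L{m+r-j}w^{2m+r-2j}.
\]
By \eqref{eq:moments}, summing against the weights in \eqref{eq:transformed} replaces $w^{2m+r-2j}$ by $\mu h_{r-2j}(b)$, which is zero when $r<0$. This proves \eqref{eq:expansion}.
\end{proof}

\begin{proposition}\label{prop:system}
The polynomial $F$ is zero. Consequently, for every $b\in A\setminus\{0\}$,
\begin{equation}\label{eq:system}
  \sum_{j=0}^m\binom mj\binom L{m+r-j}h_{r-2j}(b)=0\qquad\text{for all }r\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Write $(1+X)^L(1-X)^m=\sum_i\kappa_iX^i$, so that $\kappa_0=1$ and
\begin{equation}\label{eq:coefficients}
  F(X)=-\eps+\sum_{i=0}^{M+2m-1}\kappa_iX^i\sum_{a\in A}c_aa^{M+2m-1-i}.
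\end{equation}
By \eqref{eq:lagrange}, the inner sum is zero for $i\ge M+\eps$. Hence
\[
  \deg F<M+\eps\le\binom N2+\eps m=mN.
\]
It is therefore enough to show that $F$ vanishes to order at least $m$ at each $b\in A$.

For $b\ne0$, this follows from Lemma~\ref{lem:expansion}: the right-hand side of \eqref{eq:expansion} is divisible by $Y^m$, and $X-b=-2bY/(1+Y)$ has a simple zero at $Y=0$. If $0\in A$, then $a^M=1$ for all nonzero $a\in A$. For $0\le i<m$, the inner sum in \eqref{eq:coefficients} is then $\sum_ac_aa^{2m-1-i}$, which by \eqref{eq:lagrange} is $\eps$ for $i=0$ and zero otherwise. So $X^m\mid F$ in this case.

Thus $F=0$, and \eqref{eq:system} follows by taking the coefficient of $Y^{m+r}$ in \eqref{eq:expansion}.
\end{proof}

\section{The coset structure}\label{sec:3}

In this section, we use only that the system \eqref{eq:system} is triangular and is the same for every $b$.

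\begin{proposition}\label{prop:coset}
The set $A\setminus\{0\}$ is a coset of a subgroup $H\le S_d$ of odd order $k=N-\eps$. In particular, $0\in A$ if and only if $\eps=1$. Moreover, $M=mk$.
\end{proposition}

\begin{proof}
Let $B=A\setminus\{0\}$ and $b\in B$. For $1\le r\le M-1$, the coefficient of $h_r(b)$ in \eqref{eq:system} is $\binom L{m+r}\ne0$. Starting from $h_0(b)=1$, we see by induction that $h_1(b),\dots,h_{M-1}(b)$ do not depend on $b$. Hence neither does the residue of $Q_b(T)/(1-T)^\eps$ modulo $T^M$. This quotient is a polynomial of degree $N-1<M$, so it is itself independent of $b$. Its roots are the elements $(x+1)/(x-1)$ with $x\in b^{-1}A\setminus\{1\}$, and they determine $b^{-1}A$. Therefore the set $H=b^{-1}B$ is the same for all $b\in B$.

If $\zeta=b'/b\in H$, then $\zeta^{-1}H=(b')^{-1}B=H$. So $H$ is a subgroup of $\Fps$, and $B=bH$. Since $0\notin A\rsum A$, we have $-1\notin H$, and so $k=|H|$ is odd. As $k\in\{N-1,N\}$, it follows that $k=N-\eps$, and hence that $\binom N2=mk$.

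Choose distinct $a,a'\in B$. For every $\zeta\in H$, both $a+a'$ and $\zeta a+\zeta a'$ lie in $S_d$. Thus $H\le S_d$ and $k\mid M$. By \eqref{eq:standing}, we have $0\le mk-M<N-1\le k$, and so $M=mk$.
\end{proof}

\section{Proof of the theorems and exceptional cases}\label{sec:4}

It remains to substitute the coset into the equation $r=2$ of \eqref{eq:system}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:containment}]
As noted in the introduction, it suffices to prove Theorem~\ref{thm:containment}. Let $N$ be the least positive integer with $\binom N2\ge M$, so that $4\le N\le|A|$. Let $A'$ be any $N$-element subset of $A$. It satisfies \eqref{eq:standing}, and we apply the notation and results of Sections~\ref{sec:2} and~\ref{sec:3} to it.

Fix $b\in A'\setminus\{0\}$. By Proposition~\ref{prop:coset}, the set $A'$ consists of $bH$ and, when $\eps=1$, the point $0$, which contributes the factor $1+T$ to \eqref{eq:Q}. Since $k$ is odd, $\prod_{\zeta\in H}(x+\zeta y)=x^k+y^k$. Hence
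\[
  Q_b(T)=(1-T^2)^\eps\prod_{\zeta\in H}\frac{(1+T)+\zeta(1-T)}{1+\zeta}
  =(1-T^2)^\eps\,\frac{(1+T)^k+(1-T)^k}2,
\]
and so $h_2(b)=\eps-\binom k2$. On the other hand, \eqref{eq:system} with $r=2$ reads
\[
  \binom L{m+2}h_2(b)+m\binom L{m+1}=0.
\]
Since $(m+2)\binom L{m+2}=(M-2)\binom L{m+1}$ and $\binom L{m+1}\ne0$ in $\Fp$, the prime $p$ divides
\[
  (M-2)\left(\binom k2-\eps\right)-m(m+2)=
  \begin{cases}
    4m(m-1)(m+1)^2,&\eps=0,\\
    2m(m-2)(2m^2-1),&\eps=1,
  \end{cases}
\]
where we substituted $M=mk$ and $k=2m+1-2\eps$. Now $2\le m<m+1<p$, and when $\eps=1$ we also have $2m^2-1=L<p$. The only possibility is therefore $\eps=1$ and $m=2$.

Thus $N=4$, $k=3$, $M=6$, and $A'=\{0\}\cup bH$. Since every four-element subset of $A$ contains $0$, we have $A=A'$. Finally, $b=b+0\in S_d=H\cup(-H)$, so $bH$ is $H$ or $-H$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:containment} also recovers the classification in~\cite{YY} for $4\le M\le6$. There is no decomposition $A\rsum A=S_d$ for $M=4,5$. For $M=6$, both sets in the theorem give one, because $H\rsum H=-H$ when $|H|=3$. In particular, the bound in Theorem~\ref{thm:main} cannot be lowered.

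The orders $M\le3$ are elementary, as in~\cite[Remark~6.1]{YY}. A decomposition satisfies $|A|-1\le M\le\binom{|A|}2$. For $M=1$, this gives exactly the pairs of distinct elements with sum $1$. For $M=2$, it forces $|A|=3$, but three elements have three distinct restricted sums. For $M=3$, let $\sigma$ be the sum of the elements of $A$, and note that the elements of $S_d$ add up to zero. If $|A|=4$, then adding the three restricted sums involving $a$ gives $2a+\sigma=0$ for every $a\in A$, which is impossible. So $|A|=3$ and $2\sigma=0$, whence $A\rsum A=-A$. Thus $A=-S_d$, and this set is indeed a solution.
\end{remark}

\end{document}
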